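\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corol}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\M}{{\mathfrak M}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cW}{{\mathcal W}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

\begin{document}
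\title[Framed sheaves on Hirzebruch surfaces: a short proof]
{A short computation of the Poincar\'e polynomial\\ of moduli of framed sheaves\\
on (stacky) Hirzebruch surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Bruzzo, Poghossian and Tanzini for the
Poincar\'e polynomial of the moduli spaces of framed sheaves on Hirzebruch surfaces.
We use one action of $\C^\ast$ and construct the limit of each orbit as a direct
image across a subset of codimension two. This replaces the Uhlenbeck--Donaldson
space, and also leads to the fixed locus. The indexes are counted without the
arm--leg formula. The same argument proves the stacky case, which was heuristic in the
original paper, after a necessary correction to one of the exponents.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the formula of Bruzzo, Poghossian and Tanzini \cite{BPT}
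for the Betti numbers of the moduli spaces of framed torsion-free sheaves on the
Hirzebruch surface $\FF_p$ and on its stacky version $\X_p$. We prove it for all $p\ge1$,
all ranks and all Chern classes, treating the two surfaces at once. The Euler
characteristics and the irreducibility of the moduli spaces follow.

The proof in \cite{BPT} is modelled on the one that Nakajima and Yoshioka gave for
$p=1$ \cite[\S3.4]{NYL}. It uses Morse theory, and has two substantial ingredients.
The first is a projective morphism to an Uhlenbeck--Donaldson space \cite{BMT}, needed
because the moduli space is not compact. The later work \cite{Abd} on toric surfaces
also relies on such a morphism. The second is the character of an
$(r+2)$-dimensional torus on the tangent spaces at its fixed points, which is assembled
from the arm--leg formula for $\C^2$ \cite{FP,NYI} in two charts and then specialized to a
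one-parameter subgroup.

We use neither ingredient. The action that scales the fibres of $\FF_p$ extends to the
value $0$ of the parameter outside a subset of codimension two. Pulling back a framed
sheaf and taking the direct image across this subset produces the limit of its orbit.
The limit comes embedded in a fixed sheaf of meromorphic sections, and this makes
the fixed points easy to list. As for the index, the fixed points of the surface are not
isolated, so the equivariant Euler form of any two of them vanishes. Hence
the columns of the Young diagrams contribute independently of each other.

Apart from standard sheaf theory we quote two general results, whose counterparts are
also needed in \cite{BPT}: the existence of moduli spaces of framed sheaves
\cite{BM,BS} and the Bia\l ynicki-Birula formula \cite{BB,HRV}. Several ideas are
inherited. The strategy of localization, the ordering of the weights and the shape of
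the fixed locus are those of \cite{NYL,BPT}, and in rank one of \cite[Ch.~7]{Nak}.
Nevins \cite{Nev} used the scaling of the fibres to study the fixed points and the
homology of moduli of framed sheaves on ruled surfaces over elliptic curves. Our
limit is a geometric form of the classical Rees construction, which degenerates a
filtered module to its associated graded module.

On $\FF_p$ we obtain exactly the statement of \cite{BPT}. For fractional Chern classes,
where \cite{BPT} claims only a heuristic result, the statement needs two amendments. One
must allow nontrivial framing bundles, as observed in \cite[App.~D]{BS}, and one
inequality in the definition of the exponents must be changed. Both are described in
Remark \ref{amend}.

Section \ref{physics} recalls where the question comes from. Section \ref{moduli}
introduces the moduli spaces and the action, and finds the limits and the fixed points.
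Section \ref{ppol} counts the negative weights and proves the formula, which is Theorem
\ref{main}. Section \ref{checks} contains consequences and examples.

\section{Physical motivations}\label{physics}

Let $X_p$ be the total space of $\cO_{\PP^1}(-p)$. The generating function of the Euler
characteristics of the instanton moduli spaces on $X_p$ is a partition function of
Vafa--Witten theory \cite{VW}. It enters the counting of black hole states, and formulas
for it were proposed in \cite{FMR,GSST}. The boundary of $X_p$ has fundamental group
$\Z/p$, so an instanton may have holonomy at infinity. The compactification $\FF_p$ sees
only the trivial holonomy, while on $\X_p$ the holonomy is recorded by the framing
bundle \cite{BS}. This is why the full partition function is a sum over framing
bundles. None of this is used in the proofs.

\section{Framed sheaves on (stacky) Hirzebruch surfaces}\label{moduli}

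\subsection{The surfaces}
Fix $p\ge1$ and $e\in\{1,p\}$. Let $G=(\C^\ast)^2$ act on
$P=(\C^2\setminus0)\times(\C^2\setminus0)$ by
\[
(\lambda,\mu)\cdot(x_0,x_1;y,z)=(\lambda x_0,\lambda x_1;\ \mu^ey,\ \lambda^{p/e}\mu z),
\]
and let $\X=[P/G]$. For $e=1$ this is $\FF_p$. For $e=p$ it is the stack $\X_p$, the $p$-th
root stack of $\FF_p$ along the section at infinity. We identify sheaves on $\X$ with
$G$-equivariant sheaves on $P$; cohomology on $\X$ is the $G$-invariant part of cohomology
on $P$.

Let $F$, $C$ and $D$ be the divisors $x_0=0$, $y=0$ and $z=0$. The canonical divisor is
$K=-2F-C-D$. The complement of $D$ is the variety $X_p$, with zero section $C\simeq\PP^1$
and $C^2=-p$. Over $x_i\neq0$ it has the fibre coordinate $\eta=x_i^py/z^e$.

For $k\in\frac1e\Z$ let $\cO(kC)$ be the line bundle whose sections are the functions on
$P$ of character $\mu^{ek}$. On $D=\PP^1\times B(\Z/e)$ it has degree zero, whereas
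$\cO(F)$ and $\cO(D)$ have positive degree.

\subsection{The moduli space}
Fix $r\ge1$ and $\vec a\in\{0,\frac1e,\dots,\frac{e-1}e\}^r$, and put
$\cW=\bigoplus_{\alpha=1}^r\cO(a_\alpha C)$. On $P$ this is a free sheaf with basis
$w_1,\dots,w_r$. A \emph{framed sheaf} is a torsion-free coherent sheaf $\E$ on $\X$,
together with an isomorphism $\phi\colon\E|_D\to\cW|_D$. Such a sheaf is locally free near $D$.

We quote the following existence theorem \cite[Thms.~1.3, 1.4]{BS}, due for $e=1$ to
\cite{BM}. \emph{The framed sheaves with a given Hilbert polynomial have a fine moduli
space, which is a quasi-projective scheme. Its tangent spaces are $\Ext^1(\E,\E(-D))$,
and it is smooth if all the groups $\Ext^2(\E,\E(-D))$ vanish.} Its hypotheses hold because the
section at infinity is a big and nef invariant curve in the smooth toric surface $\FF_p$,
and $\cW|_D$ is a sum of line bundles of degree zero, hence semistable.

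If a line bundle $\cN$ has negative degree on $D$, then $\Hom(\E,\E\otimes\cN)=0$.
Indeed, a nonzero morphism vanishes to some finite order $m\ge0$ along $D$. Dividing it
by $z^m$ would give a nonzero morphism $\cW|_D\to\cW\otimes\cN(-mD)|_D$, which the degrees
forbid. Taking $\cN=\cO(-D)$ and $\cN=\cO(K+D)$, and using Serre duality
\cite[App.~B]{BS}, we get
\begin{equation}\label{vanish}
\Ext^0(\E,\E(-D))=\Ext^2(\E,\E(-D))=0 .
\end{equation}

In the union of these moduli spaces, let $\M=\M_{\vec a}(k,n)$ be the open and closed
subscheme where $c_1=kC$ and $c_2-\frac{r-1}{2r}c_1^2=n$, with rational Chern classes.
By \eqref{vanish}, its connected components are smooth quasi-projective varieties. For
$e=1$ we have $\vec a=0$, and $\M$ is the space $\M^p(r,k,n)$ of \cite{BPT}. For $e=p$ we set
\[
\widetilde\M^p(r,k,n)=\coprod_{\vec a}\M_{\vec a}(k,n).
\]

\subsection{The action and its limits}
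For $s\in\C^\ast$ let
\[
g_s(x_0,x_1;y,z)=(x_0,x_1;y,s^rz),\qquad \delta_s=\diag(s^{-1},s^{-2},\dots,s^{-r}).
\]
The map $g_s$ commutes with $G$ and is the identity where $z=0$. So $\C^\ast$ acts on $\M$ by
\[
s\cdot(\E,\phi)=(g_s^\ast\E,\ \delta_s\circ\phi).
\]
Let $\cK=\cW[y^{-1}]$ be the sheaf of sections of $\cW$ with poles of any order along $C$. By a
\emph{lattice} we mean a coherent subsheaf of $\cK$ on $\X$ which equals $\cW$ outside
$C$. A lattice is torsion-free, and is framed by the identity.

\begin{prop}\label{limit}
For every point of $\M$, the limit $\lim_{s\to0}s\cdot(\E,\phi)$ exists in $\M$ and is
represented by a lattice.
\end{prop}

\begin{proof}
Let $\iota\colon U\to\A^1\times P$ be the inclusion of the complement of $\{s=y=0\}$, a
subset of codimension two. The formula for $g_s$ defines a $G$-equivariant morphism
$g\colon U\to P$. The sheaf $\cG=g^\ast\E$ is torsion-free where $s\ne0$. It is locally
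free near the divisor $g^{-1}(D)=\{s^rz=0\}$, and on this nonreduced divisor $\phi$
identifies it with $\cW$.

First we take account of $\delta_s$. Let $\cG'\subset\cG$ consist of the sections whose
$\alpha$-th coordinate modulo $s^rz$ is divisible by $s^\alpha$, for every $\alpha$. If
$(v_\alpha)$ is a local basis of $\cG$ lifting $(w_\alpha)$, then $(s^\alpha v_\alpha)$ is
a local basis of $\cG'$. Another choice of lifts changes $s^\alpha v_\alpha$ by a section
of $s^{\alpha+r}z\,\cG\subset sz\,\cG'$. Thus $s^\alpha v_\alpha\mapsto w_\alpha$ is a well-defined
equivariant isomorphism
\begin{equation}\label{triv}
\cG'|_{\{sz=0\}}\simeq\cW|_{\{sz=0\}} .
\end{equation}
Along $z=0$ it is a framing, equal to $\delta_s\circ\phi$ for $s\neq0$.

Now let $\F=\iota_\ast\cG'$, a torsion-free equivariant quasi-coherent sheaf. To see that
it is coherent, choose any coherent sheaf $\cH$ on $\A^1\times P$ extending $\cG'$. Sections
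of reflexive sheaves extend across codimension two, so
$\F\subset\iota_\ast\iota^\ast\cH^{\ast\ast}=\cH^{\ast\ast}$. Being torsion-free, $\F$ is flat
over $\A^1$. Since $\iota_\ast$ is left exact, \eqref{triv} gives an inclusion
\[
\F/s\F\ \subset\ \iota_\ast(\cG'/s\cG')=\cK ,
\]
which is an equality where $y\neq0$. So $\F$ is a flat family of framed sheaves, whose
fibre at $s\ne0$ is $s\cdot(\E,\phi)$ and whose fibre at $0$ is a lattice. It defines the
required morphism $\A^1\to\M$.
\end{proof}

\subsection{The fixed locus}
For a Young diagram $Y_\alpha$, write $|Y_\alpha|$ for the number of boxes, $l(Y_\alpha)$ for
the number of columns, and $m^{(\alpha)}_h$ for the number of columns of length $h$. Let
$S_{\vec a}(k,n)$ be the finite set of sequences
$(\vec k,\vec Y)=(k_\alpha,Y_\alpha)_{\alpha=1}^r$ with $k_\alpha\in a_\alpha+\Z$ and
\begin{equation}\label{numerics}
\sum_\alpha k_\alpha=k,\qquad
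\sum_\alpha|Y_\alpha|+\frac p{2r}\sum_{\alpha<\beta}(k_\alpha-k_\beta)^2=n .
\end{equation}

\begin{prop}\label{fixed}
The fixed locus in $\M$ has one connected component for each
$(\vec k,\vec Y)\in S_{\vec a}(k,n)$, homeomorphic to
$\prod_{\alpha,h}\PP^{m_h^{(\alpha)}}$. Its points are the lattices
$\bigoplus_\alpha\cI_\alpha(k_\alpha C)$, where the ideal $\cI_\alpha$ is trivial outside $C$
and is given on $X_p$ by
\begin{equation}\label{ideal}
\cI_\alpha=\bigoplus_{j\ge0}\cO_C\Bigl(-\sum_{h>j}B_{\alpha,h}\Bigr)\,\eta^j ,
\end{equation}
and $B_{\alpha,h}$ is an arbitrary effective divisor of degree $m_h^{(\alpha)}$ on $C$.
\end{prop}

\begin{proof}
Two lattices which are isomorphic as framed sheaves are equal. Indeed, outside $C$ an
isomorphism is a matrix with $\lambda$-invariant entries in $\C[x_0,x_1,y^{\pm1},z]$. As
$x_0,x_1,z$ have positive degree in $\lambda$, the entries depend only on $y$. The matrix
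is the identity for $z=0$, so it is the identity.

A fixed point is its own limit, so it is a lattice. For a lattice $\E$, the point
$s\cdot\E$ is represented by the image of $\E$ under the operator
$\sigma_s(f)=\delta_s(f\circ g_s)$ on $\cK$. The fixed points are therefore exactly the
lattices stable under all the $\sigma_s$.

If $s$ is a primitive $r$-th root of unity, then $\sigma_s=\delta_s$ has distinct
eigenvalues. Hence a fixed lattice splits as $\bigoplus\E_\alpha$, with
$\E_\alpha\subset\cO(a_\alpha C)[y^{-1}]$. Take the least $k_\alpha\in a_\alpha+\Z$ with
$\E_\alpha\subset\cO(k_\alpha C)$. Then $\E_\alpha=\cI_\alpha(k_\alpha C)$, where $\cI_\alpha$
is the ideal of a finite subscheme supported on $C$. Stability says that
$\cI_\alpha$ is homogeneous in $\eta$, that is,
$\cI_\alpha=\bigoplus_j\cO_C(-A_j)\eta^j$ for effective divisors $A_0\ge A_1\ge\cdots$ which
are eventually zero. This is \eqref{ideal} with $B_{\alpha,h}=A_{h-1}-A_h$. The direct sum has
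$c_1=\sum k_\alpha C$ and $c_2=\sum|Y_\alpha|-p\sum_{\alpha<\beta}k_\alpha k_\beta$, which gives
\eqref{numerics}.

The effective divisors of degree $m$ on $C$ form a $\PP^m$, and the universal divisors make
\eqref{ideal} a flat family. We obtain a continuous bijection from a finite disjoint union of
products of projective spaces to the fixed locus. Its source is compact and its target is
Hausdorff, so it is a homeomorphism.
\end{proof}

\section{Poincar\'e polynomial}\label{ppol}

\subsection{Reduction to the fixed locus}
Write $P_t(M)=\sum_i t^i\dim H^i(M,\mathbb Q)$. We use the Bia\l ynicki-Birula
formula in the following form (\cite{BB}, \cite[\S1.3]{HRV}). \emph{Let $\C^\ast$ act on a smooth
quasi-projective variety $M$. Assume that the fixed locus is compact and that every orbit has a
limit as $s\to0$. Then}
\begin{equation}\label{bb}
P_t(M)=\sum_Z t^{2\nu(Z)}P_t(Z),
\end{equation}
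\emph{where $Z$ runs over the components of the fixed locus, and the index $\nu(Z)$ is the number
of negative weights in the tangent space to $M$ at a point of $Z$.}

By Propositions \ref{limit} and \ref{fixed}, $\M$ has finitely many connected components and
\eqref{bb} applies to each of them. It remains to compute $\nu$.

\subsection{Weights of the tangent spaces}
Put $\varepsilon=1/(er)$. We rescale the weights, giving the character $s^m$ the weight
$m\varepsilon$, and write $u^w$ for the character of weight $w$. Under $\sigma_s$ the
functions $x_0,x_1,y$ have weight $0$, while $z$, $\eta$ and $w_\alpha$ have weights $1/e$,
$-1$ and $-\alpha\varepsilon$.

Let $\E$ be a fixed lattice of type $(\vec k,\vec Y)$. Put
$\cL_\alpha=\cO(k_\alpha C)\subset\cK$, $\cL=\bigoplus\cL_\alpha$ and $\cQ=\cL/\E$. Near $C$
the sheaf $\cL_\alpha$ has the local generators
$x_i^{-pk_\alpha}y^{a_\alpha-k_\alpha}z^{ek_\alpha}w_\alpha$, of weight
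\[
\kappa_\alpha=k_\alpha-\alpha\varepsilon .
\]
For $\alpha\ne\beta$ we have $0<|\alpha-\beta|\varepsilon<1/e$, so
$\kappa_\alpha-\kappa_\beta$ is not an integer. By \eqref{ideal}, $\cQ$ is an iterated
equivariant extension of structure sheaves $\cO_c$ of points $c\in C$, twisted by
characters. Each column of length $h$ in $Y_\alpha$ accounts for $h$ of them, with weights
$\kappa_\alpha-j$ for $0\le j<h$.

Let $\chi=\sum(-1)^i\Ext^i$ be the equivariant Euler form. The tangent space $T_c$ to $X_p$ at
$c\in C$ has character $1+u$, so the Koszul resolution gives
\[
\chi(\cO,\cO_c)=1,\qquad\chi(\cO_c,\cO)=\Lambda^2T_c=u,\qquad
\chi(\cO_c,\cO_c)=1-(1+u)+u=0 .
\]
There are no $\Ext$ groups between distinct points, so $\chi(\cQ,\cQ)=0$. By \eqref{vanish}
the tangent space to $\M$ is $-\chi(\E,\E(-D))$. Substituting $\E=\cL-\cQ$, and noting that
$\cO(-D)=\cO$ near $C$, we obtain
\begin{equation}\label{tangent}
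T_\E\M=-\chi(\cL,\cL(-D))+\chi(\cL,\cQ)+\chi(\cQ,\cL).
\end{equation}

\subsection{The index and the formula}
We count the negative weights in \eqref{tangent}. Put $n_{\alpha\beta}=k_\alpha-k_\beta$.

\smallskip\noindent\emph{The last two terms.} A column of length $h$ in $Y_\alpha$ and a summand
$\cL_\beta$ contribute
\[
\sum_{j=0}^{h-1}\bigl(u^{w-j}+u^{1+j-w}\bigr),\qquad w=\kappa_\alpha-\kappa_\beta .
\]
In each pair exactly one exponent is negative, unless $j\le w\le j+1$, when neither is.
Since $w$ is zero or not an integer, this exception occurs once if $0\le w<h$, and never
otherwise. The column therefore adds to the index the number
\begin{equation}\label{column}
\nu_\alpha(h)=rh-\#\{\beta:\ 0\le\kappa_\alpha-\kappa_\beta<h\}.
\end{equation}
Now sum over all columns. The terms with $\beta=\alpha$ give $|Y_\alpha|-l(Y_\alpha)$. A
pair $\alpha<\beta$, taken in both orders, gives $|Y_\alpha|+|Y_\beta|-n'_{\alpha,\beta}$, where
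\begin{equation}\label{nprime}
n'_{\alpha,\beta}=\begin{cases}
\#\{\text{columns of $Y_\alpha$ of length}>n_{\alpha\beta}\}&\text{if }n_{\alpha\beta}\ge0,\\
\#\{\text{columns of $Y_\beta$ of length}\ge n_{\beta\alpha}\}&\text{if }n_{\alpha\beta}<0.
\end{cases}
\end{equation}
Here we used that $n_{\alpha\beta}<\kappa_\alpha-\kappa_\beta<n_{\alpha\beta}+1/e$ for
$\alpha<\beta$.

\smallskip\noindent\emph{The first term.} Recall that $H^0(\C^2\setminus0,\cO)$ has as a basis the
monomials with both exponents nonnegative, and $H^1$ those with both exponents negative. By the
K\"unneth formula, the cohomology of the ideal $z\cO_P$ has as a basis the monomials
\[
x_0^{i_0}x_1^{i_1}y^jz^{-eb},\qquad b\in\tfrac1e\Z,
\]
in which $i_0,i_1$ are both nonnegative or both negative, and either $j\ge0>b$ or $j<0\le b$.
The groups $\Ext^\bullet(\cL_\alpha,\cL_\beta(-D))$ correspond to the monomials of character
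$\mu^{-en_{\alpha\beta}}$, that is, to those with
\[
i_0+i_1=pb,\qquad j=b-n_{\alpha\beta}.
\]
The class of such a monomial has weight $-b+(\alpha-\beta)\varepsilon$, which is positive if
$b<0$. The classes with $b\ge0$ all lie in $\Ext^1$, and there are $pb+1$ of them for each
nonnegative $b$ among $n_{\alpha\beta}-1,n_{\alpha\beta}-2,\dots$. Their weight is negative,
except when $b=0$ and $\alpha>\beta$.

Thus the terms with $\alpha=\beta$ give no negative weights. A pair $\alpha<\beta$, taken in
both orders, gives $\sum_{i=1}^{[d]}(p(d-i)+1)$ of them, where $d=|n_{\alpha\beta}|$, less one if
$n_{\alpha\beta}$ is a negative integer. With $[d]$ and $\{d\}$ the integer and fractional
parts of $d$, this number is
\begin{equation}\label{lprime}
l'_{\alpha,\beta}=\tfrac12[d]\,(p[d]+2-p)+p[d]\{d\}-
\begin{cases}1&\text{if }n_{\alpha\beta}\in\Z_{<0},\\0&\text{otherwise.}\end{cases}
\end{equation}

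Inserting the two counts and Proposition \ref{fixed} in \eqref{bb} proves the main result.

\begin{thm}\label{main}
For $e\in\{1,p\}$ and all $r$, $\vec a$, $k$, $n$, the Poincar\'e polynomial of
$\M_{\vec a}(k,n)$ is
\[
\sum_{(\vec k,\vec Y)\in S_{\vec a}(k,n)}\ \prod_{\alpha=1}^r
\Biggl(t^{2(|Y_\alpha|-l(Y_\alpha))}\prod_{h\ge1}\frac{t^{2(m_h^{(\alpha)}+1)}-1}{t^2-1}\Biggr)
\prod_{\alpha<\beta}t^{2(l'_{\alpha,\beta}+|Y_\alpha|+|Y_\beta|-n'_{\alpha,\beta})} .
\]
In particular, $P_t(\M^p(r,k,n))$ is this sum taken over the solutions of \eqref{numerics} with
$\vec k\in\Z^r$, and $P_t(\widetilde\M^p(r,k,n))$ is the sum over all solutions with
$\vec k\in(\frac1p\Z)^r$.\qed
\end{thm}

\begin{remark}\label{amend}
The stacky statement differs from that of \cite{BPT} in two respects.

(i) There $\widetilde\M^p(r,k,n)$ is defined with the trivial framing bundle, but the sum is
taken over all $\vec k\in(\frac1p\Z)^r$. The trivial framing is our case $\vec a=0$, in which the
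$k_\alpha$ are integers. The unrestricted sum belongs to the union over all $\vec a$. The theorem
covers both spaces.

(ii) In the second line of \eqref{nprime}, \cite{BPT} has the condition
``length $>n_{\beta\alpha}-1$''. This is equivalent to ours when $n_{\beta\alpha}$ is an
integer. For fractional values it can give a wrong answer, as Section \ref{example} shows.
\end{remark}

\begin{corol}\label{series}
With $\nu_\alpha(h)$ as in \eqref{column}, one has
\begin{multline*}
\sum_{k,n}P_t(\M_{\vec a}(k,n))\,q^{n+\frac{pk^2}{2r}}\zeta^k\\
=\sum_{\vec k\in\vec a+\Z^r}t^{2\sum_{\alpha<\beta}l'_{\alpha,\beta}}
\prod_{\alpha=1}^r\frac{q^{pk_\alpha^2/2}\,\zeta^{k_\alpha}}
{\prod_{h\ge1}(1-t^{2\nu_\alpha(h)}q^h)(1-t^{2\nu_\alpha(h)+2}q^h)} .
\end{multline*}
In particular, the Euler characteristics satisfy
\[
\sum_{k,n}P_{-1}(\widetilde\M^p(r,k,n))\,q^{n+\frac{pk^2}{2r}}\zeta^k
=\Biggl(\frac{\sum_{m\in\Z}q^{m^2/2p}\,\zeta^{m/p}}{\prod_{h\ge1}(1-q^h)^2}\Biggr)^{r}.
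\]
\end{corol}

\begin{proof}
By \eqref{numerics}, $n+\frac{pk^2}{2r}=\sum_\alpha(|Y_\alpha|+\frac p2k_\alpha^2)$. Sum over each
$m_h^{(\alpha)}$ separately, using $\sum_mP_t(\PP^m)v^m=(1-v)^{-1}(1-t^2v)^{-1}$. For the second
formula put $t=-1$ and sum over $\vec a$.
\end{proof}

\section{Consequences and comparisons}\label{checks}

\subsection{Irreducibility}
For $e=1$ the following consequence is drawn in \cite{BPT}. It holds for each framing bundle
on $\X_p$ as well.

\begin{corol}
If $\M_{\vec a}(k,n)$ is nonempty, it is irreducible.
\end{corol}

\begin{proof}
The space is smooth, so by \eqref{bb} it suffices to show that at most one fixed component has
index zero. By \eqref{lprime}, $l'_{\alpha,\beta}=0$ means $-1\le n_{\alpha\beta}<1$, that is,
$|\kappa_\alpha-\kappa_\beta|<1$. At most one $\vec k\in\vec a+\Z^r$ with sum $k$ satisfies this
for all pairs, since passing to another such vector raises one entry and lowers another, each
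by at least $1$. By \eqref{column}, $\nu_\alpha(h)=0$ forces $h=1$ and $\kappa_\alpha$ to be the
largest of the $\kappa_\beta$. So $\vec Y$ is determined by $n$.
\end{proof}

\subsection{Rank one}
For $r=1$ the moduli space is the Hilbert scheme $X_p^{[n]}$, and $\nu_1(h)=h-1$. Corollary
\ref{series} gives
\[
\sum_nP_t(X_p^{[n]})\,q^n=\prod_{h\ge1}(1-t^{2h-2}q^h)^{-1}(1-t^{2h}q^h)^{-1},
\]
in agreement with \cite[Ch.~7]{Nak}.

\subsection{A fractional example in rank two}\label{example}
Take $e=p=r=2$, $k=\frac12$ and $n=\frac{17}8$. For $\vec a=(\frac12,0)$ there are two
possibilities for $\vec k$. The first is $(\frac12,0)$, with two boxes, $l'_{1,2}=0$,
$\nu_1(h)=2h-2$ and $\nu_2(h)=2h-1$. It contributes $1+2t^2+5t^4+4t^6+2t^8$. The second is
$(-\frac12,1)$, with one box, $l'_{1,2}=2$ and $\nu_1(1)=\nu_2(1)=1$. It contributes $2t^6+2t^8$.
Hence
\[
P_t=1+2t^2+5t^4+6t^6+4t^8 .
\]
For $\vec a=(0,\frac12)$ the theorem gives the same polynomial, as it must, since exchanging the
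summands of $\cW$ identifies the two moduli spaces.

The condition quoted in Remark \ref{amend}(ii) leaves the answer for $\vec a=(0,\frac12)$
unchanged. For $\vec a=(\frac12,0)$ it lowers by one the index of the component with
$\vec k=(-\frac12,1)$ and $|Y_2|=1$, and gives $1+2t^2+6t^4+6t^6+3t^8$. It would thus assign
different Betti numbers to isomorphic varieties, so the correction is necessary.

\end{document}
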